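\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tp}{\otimes}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{parag}{}[section]

\begin{document}
\title{Factorization of the universal S-matrix by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mudrov proved that the universal solution of the twisted reflection equation
for a quantum double is a product of two canonical elements.
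We obtain this theorem by applying one linear map to the equation that
defines the solution. The structure of the reflection equation algebra
is not needed for the proof and is recovered as a consequence.
\end{abstract}
\tableofcontents

\section{Introduction}
The aim of this note is to give a direct proof of the factorization theorem
in Mudrov's theory of the twisted reflection equation (RE), \cite{M}.
A secondary aim is to derive the general statements surrounding that theorem
from the bialgebra axioms, without the theory of Drinfeld twists.

Let $\Ha$ be a quasitriangular bialgebra with universal R-matrix $\Ru$.
Let $\tau$ be an involution of $\Ha$ which reverses products and preserves the
coproduct, and put $\Ru'=(\tau\tp\id)(\Ru)$. The equation in question is
\begin{equation}\label{RE}
\Ru_{12}\Sc_1\Ru'_{12}\Sc_2=\Sc_2\Ru'_{21}\Sc_1\Ru_{12}.
\end{equation}
Here $\Sc\in\Ha\tp\A$ for some algebra $\A$, and the subscripts refer to two
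copies of $\Ha$. Matrix equations of this shape define the twisted Yangians,
\cite{MNO}. The solutions studied in \cite{M}, called universal S-matrices,
are those which obey
\begin{equation}\label{char}
(\Delta\tp\id)(\Sc)=\Sc_1\Ru'_{12}\Sc_2 .
\end{equation}
They all come from the canonical element of $\Ha\tp\Ha^\circledast$, where
the RE dual $\Ha^\circledast$ is the space $\Ha^*$ with a modified product.
The prototype of this construction, for the untwisted RE, is due to
Donin, Kulish and Mudrov, \cite{DKM}.

There are two theorems in \cite{M}. Theorem 11 interprets (\ref{RE}) as an
intertwining relation between two coactions. Theorem 20, which we regard as
the main one, concerns the case when $\Ha$ is the double of a Hopf algebra
$\Ha_+$ with involution. It asserts that the canonical element splits as
\begin{equation}\label{fact0}
\Sc=\Bigl(\sum_\mu e_\mu\tp e^\mu\Bigr)\Bigl(\sum_\nu e^\nu\tp e_\nu\Bigr),
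\end{equation}
where $\{e_\mu\}$ and $\{e^\mu\}$ are dual bases of $\Ha_+$ and $\Ha_+^*$.
It follows that $\Ha^\circledast$ has no characters if $\dim\Ha>1$.
We prove all these statements under the hypotheses of \cite{M}.

The original route to (\ref{fact0}) lies on the dual side. The algebra
$\Ha^\circledast$ is built as a module algebra over a twisted tensor square of
$\Ha$. The double is realized as the dual of another twisted tensor product,
which gives the multiplication and the coregular actions on $\Ha^*$.
These are used to compute products in $\Ha^\circledast$, and then to rewrite
the canonical element.

We stay on the side of $\Ha$. The decomposition $\Ha=\Ha_+\Ha_-$ of the
double and the counit give two linear projections $\pi_\pm\colon\Ha\to\Ha_\pm$.
The map
$$
h\tp k\mapsto\pi_+(h)\,\pi_-(k)
$$
undoes the coproduct on the left of (\ref{char}) and erases $\Ru'$ on the
right. What remains is (\ref{fact0}). The argument involves no knowledge of the
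algebra of coefficients, so it factorizes every solution of (\ref{char})
at once.

The erasure of the R-matrix by the counit is also the last step of Mudrov's
proof. Our contribution is to perform it directly in (\ref{char}), which
removes the need for the preceding steps. Projections of this kind are a
known tool for factorizing universal R-matrices, see \cite{DKP}.
Introducing an RE algebra through its dual coalgebra, as we do below, has a
precedent for the untwisted equation in \cite{LWY}. Coproduct identities
similar to (\ref{char}) are central to the later theory of universal
K-matrices, \cite{AV,LBG}, but we know of no other proof of (\ref{fact0}).

The note is arranged as follows. Section \ref{Sec:basics} fixes the
conventions. Section \ref{Sec:gen} constructs $\Ha^\circledast$ and proves the
intertwining theorem. Section \ref{Sec:double} contains the factorization
theorem and its consequences. Its proof takes from Section \ref{Sec:gen}
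only the fact that the canonical element satisfies (\ref{char}).

\section{Bialgebras with involution}\label{Sec:basics}

\begin{parag}{\bf Conventions.}
Algebras are unital and defined over $\C$. As in Sections 2--4 of \cite{M},
the bialgebra $\Ha$ is finite dimensional. We write
$\Delta(h)=h^{(1)}\tp h^{(2)}$ for the coproduct and $\ve$ for the counit.
The bialgebras $\Ha^{op}$ and $\Ha_{op}$ have the opposite coproduct and the
opposite product, respectively.

A universal R-matrix is an invertible element
$\Ru=\sum_i r_i\tp s_i\in\Ha\tp\Ha$ such that
\begin{equation}\label{QT}
(\Delta\tp\id)(\Ru)=\Ru_{13}\Ru_{23},\quad
(\id\tp\Delta)(\Ru)=\Ru_{13}\Ru_{12},\quad
\Ru\Delta(h)=\Delta^{op}(h)\Ru
\end{equation}
for all $h\in\Ha$. Applying $\ve$ to the first two identities gives
$(\ve\tp\id)(\Ru)=1=(\id\tp\ve)(\Ru)$.
We put $\Ru^{-1}=\sum_i\bar r_i\tp\bar s_i$.

An involution of $\Ha$ is a map $\tau$ with $\tau^2=\id$ which is an
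anti-automorphism of the algebra and an automorphism of the coalgebra.
The element $\Ru'=\sum_i\tau(r_i)\tp s_i$ then satisfies
\begin{equation}\label{hex'}
\begin{gathered}
(\Delta\tp\id)(\Ru')=\Ru'_{13}\Ru'_{23},\qquad
(\id\tp\Delta)(\Ru')=\Ru'_{12}\Ru'_{13},\\
(\ve\tp\id)(\Ru')=1=(\id\tp\ve)(\Ru').
\end{gathered}
\end{equation}
\end{parag}

\begin{parag}{\bf Quantum double.}\label{double}
Let $\Ha_+$ be a finite dimensional Hopf algebra and put
$\Ha_-=(\Ha_+^*)^{op}$. Fix dual bases $\{e_\mu\}\subset\Ha_+$ and
$\{e^\mu\}\subset\Ha_+^*$. The double $\Ha$ of $\Ha_+$, \cite{D}, is a
quasitriangular Hopf algebra with the following properties.
\begin{itemize}
\item[(i)] It contains $\Ha_\pm$ as Hopf subalgebras, and the multiplication
$\Ha_+\tp\Ha_-\to\Ha$ is a linear bijection.
\item[(ii)] Its R-matrix, chosen as in \cite{M}, is
$\Ru=(\sum_\mu e^\mu\tp e_\mu)^{-1}\in\Ha_-\tp\Ha_+$.
\end{itemize}
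Following \cite{M}, we call $\Ha$ the double of a Hopf algebra with involution
if it carries an involution $\tau$ preserving $\Ha_+$ and $\Ha_-$. In this case
\begin{equation}\label{position}
\Ru'\in\Ha_-\tp\Ha_+ .
\end{equation}
The commutation relations between $\Ha_+$ and $\Ha_-$ will never be used.
\end{parag}

\section{Universal S-matrix}\label{Sec:gen}

\begin{parag}{\bf The RE dual.}
Let $\Ha$ be any quasitriangular bialgebra with involution. Insertion of $\Ru'$
between two tensor factors is a linear operator on $\Ha\tp\Ha$,
$$
F(h\tp k)=(h\tp1)\Ru'(1\tp k)=\sum_i h\tau(r_i)\tp s_ik .
$$
Since $\tau$ reverses products, $F$ is invertible, with
$F^{-1}(h\tp k)=\sum_i h\tau(\bar r_i)\tp\bar s_ik$.
Put $\nabla=F^{-1}\circ\Delta$.

\begin{definition}
The RE dual $\Ha^\circledast$ is the space $\Ha^*$ with the product
$a*b=(a\tp b)\circ\nabla$, that is,
$$
(a*b)(h)=\sum_i a\bigl(h^{(1)}\tau(\bar r_i)\bigr)\,b\bigl(\bar s_ih^{(2)}\bigr).
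$$
A universal S-matrix with coefficients in an algebra $\A$ is a non-zero
solution $\Sc\in\Ha\tp\A$ of (\ref{char}).
\end{definition}

This is the product of \cite[Section 3.1]{M}, evaluated on an element of $\Ha$.

\begin{propn}\label{dual}
The algebra $\Ha^\circledast$ is associative, with unit $\ve$. An element
$\Sc\in\Ha\tp\A$ satisfies (\ref{char}) if and only if the linear map
$$
\phi\colon\Ha^\circledast\to\A,\qquad \phi(a)=(a\tp\id)(\Sc),
$$
is multiplicative. In particular, the canonical element of
$\Ha\tp\Ha^\circledast$, for which $\phi=\id$, is a universal S-matrix.
Every other one is its image under $\id\tp\phi$.
\end{propn}
\begin{proof}
By (\ref{hex'}), we have $(\Delta\tp\id)F=F_{13}F_{23}(\Delta\tp\id)$ and
$(\id\tp\Delta)F=F_{13}F_{12}(\id\tp\Delta)$. Substituting $\Delta=F\nabla$ in the
coassociativity of $\Delta$, we get
$$
F_{13}F_{23}F_{12}(\nabla\tp\id)\nabla=F_{13}F_{12}F_{23}(\id\tp\nabla)\nabla .
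$$
The operators $F_{12}$ and $F_{23}$ commute, as they multiply the middle factor
from opposite sides. Hence $\nabla$ is coassociative. It has the counit $\ve$
because $(\ve\tp\id)F=\ve\tp\id$ and $(\id\tp\ve)F=\id\tp\ve$.

The right-hand side of (\ref{char}) is $(F\tp\id)(\Sc_1\Sc_2)$. So (\ref{char}) is
equivalent to $(\nabla\tp\id)(\Sc)=\Sc_1\Sc_2$. Paired with $a\tp b$, this reads
$\phi(a*b)=\phi(a)\phi(b)$.
\end{proof}
\end{parag}

\begin{parag}{\bf Reflection equation and coactions.}
Let $\Sc$ be the canonical element. Define linear maps
$\delta,\tilde\delta\colon\Ha^\circledast\to\Ha\tp\Ha^\circledast$ by
$$
(\id\tp\delta)(\Sc)=\Ru_{12}\Sc_1\Ru'_{12},\qquad
(\id\tp\tilde\delta)(\Sc)=\Ru'_{21}\Sc_1\Ru_{12}.
$$
The next statement includes Theorem 11 of \cite{M}. The deduction of the
intertwining relation from (\ref{RE}) is the same as there.

\begin{thm}\label{intertwiner}
Every universal S-matrix solves (\ref{RE}). The maps $\delta$ and
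$\tilde\delta$ make $\Ha^\circledast$ a left comodule algebra over $\Ha^{op}$ and
$\Ha$, respectively. The canonical element satisfies
$\delta(a)\Sc=\Sc\tilde\delta(a)$ for all $a\in\Ha^\circledast$.
\end{thm}
\begin{proof}
Substitution of (\ref{char}) in
$\Ru_{12}(\Delta\tp\id)(\Sc)=(\Delta^{op}\tp\id)(\Sc)\Ru_{12}$ gives (\ref{RE}).
Pairing the first tensor factor of (\ref{RE}) with $a$ gives the intertwining
relation.

It remains to check the comodule algebra axioms.
By (\ref{hex'}) and the last identity in (\ref{QT}),
$$
\Ru_{23}\Ru'_{12}\Ru'_{13}=\Ru'_{13}\Ru'_{12}\Ru_{23},\qquad
\Ru'_{32}\Ru'_{12}\Ru_{13}=\Ru_{13}\Ru'_{12}\Ru'_{32}.
$$
Applying $\Delta$ to the first factor in the definitions of $\delta$ and
$\tilde\delta$, we therefore obtain
\begin{align*}
\Ru_{13}\Ru_{23}\,\Sc_1\Ru'_{12}\Sc_2\,\Ru'_{13}\Ru'_{23}
&=(\Ru_{13}\Sc_1\Ru'_{13})\,\Ru'_{12}\,(\Ru_{23}\Sc_2\Ru'_{23}),\\
\Ru'_{31}\Ru'_{32}\,\Sc_1\Ru'_{12}\Sc_2\,\Ru_{13}\Ru_{23}
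&=(\Ru'_{31}\Sc_1\Ru_{13})\,\Ru'_{12}\,(\Ru'_{32}\Sc_2\Ru_{23}).
\end{align*}
These are instances of (\ref{char}) with $\A=\Ha\tp\Ha^\circledast$, so both maps
are multiplicative by Proposition \ref{dual}. Applying $\ve$ to the first and to
the second factor in the definitions shows that they are unital and counital.
Finally, evaluate the coassociativity axiom on $\Sc$. Both sides equal
$\Ru_{12}\Ru_{13}\Sc_1\Ru'_{13}\Ru'_{12}$ for $\delta$ and $\Delta^{op}$, and
both sides equal $\Ru'_{21}\Ru'_{31}\Sc_1\Ru_{13}\Ru_{12}$ for $\tilde\delta$ and
$\Delta$.
\end{proof}
\end{parag}

\section{The case of a quantum double}\label{Sec:double}

\begin{parag}{\bf Factorization of the S-matrix.}
From now on $\Ha$ is the double of a Hopf algebra with involution. The letters
$x,y$ denote elements of $\Ha_+$, and $\xi,\eta$ denote elements of $\Ha_-$.
By (i) of Section \ref{double}, there are linear maps
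$\pi_\pm\colon\Ha\to\Ha_\pm$ given by
$$
\pi_+(x\xi)=x\,\ve(\xi),\qquad \pi_-(x\xi)=\ve(x)\,\xi .
$$
Since $\Ha_\pm$ are subalgebras, for every $h\in\Ha$ we have
\begin{equation}\label{proj}
\pi_+(xh\xi)=x\,\pi_+(h)\,\ve(\xi),\qquad
\pi_-(xh\xi)=\ve(x)\,\pi_-(h)\,\xi .
\end{equation}
The transposes of $\pi_\pm$ are the standard embeddings of the vector spaces
$\Ha_+^*$ and $\Ha_-^*=\Ha_+$ in $\Ha^*=\Ha_+^*\tp\Ha_-^*$. We denote them by
$\hat\eta=\eta\circ\pi_+$ and $\hat x=x\circ\pi_-$.

\begin{thm}\label{main}
Every universal S-matrix $\Sc\in\Ha\tp\A$ factorizes as
$$
\Sc=\Sc^+\Sc^-,\qquad\mbox{where}\quad \Sc^\pm=(\pi_\pm\tp\id)(\Sc).
$$
In particular, the canonical element of $\Ha\tp\Ha^\circledast$ equals
$\bigl(\sum_\mu e_\mu\tp\hat e^\mu\bigr)\bigl(\sum_\nu e^\nu\tp\hat e_\nu\bigr)$.
\end{thm}
\begin{proof}
Define $p\colon\Ha\tp\Ha\to\Ha$ by $p(h\tp k)=\pi_+(h)\pi_-(k)$. The counit axiom and
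(\ref{proj}) give
$$
p\bigl(\Delta(x\xi)\bigr)=x^{(1)}\ve(\xi^{(1)})\,\ve(x^{(2)})\xi^{(2)}=x\xi,
\qquad
p(h\xi\tp xk)=\ve(\xi)\ve(x)\,p(h\tp k).
$$
Apply $p\tp\id$ to (\ref{char}). By the first identity, the left-hand side
becomes $\Sc$. By the second, $\Ru'\in\Ha_-\tp\Ha_+$ is replaced with
$(\ve\tp\ve)(\Ru')=1$, so the right-hand side becomes $\Sc^+\Sc^-$.

If $\Sc$ is the canonical element, then $\Sc^\pm$ are the operators $\pi_\pm$ written
as tensors. These are $\sum_\mu e_\mu\tp\hat e^\mu$ and
$\sum_\nu e^\nu\tp\hat e_\nu$.
\end{proof}

This is Theorem 20 of \cite{M}, where the hats are omitted.

\begin{remark}
The equality $\Sc=\Sc^+\Sc^-$ was proved without an antipode, a pairing or the
axioms (\ref{QT}). It holds for any bialgebra, of any dimension and over any
field, which is the product $\Ha_+\Ha_-$ of two sub-bialgebras in the sense of (i).
The role of $\Ru'$ in (\ref{char}) can be played by any element of
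$\Ha_-\tp\Ha_+$ on which $\ve\tp\ve$ takes the value $1$.
\end{remark}
\end{parag}

\begin{parag}{\bf Relations between the factors.}
Theorem \ref{main} comes from applying $\pi_+\tp\pi_-$ to (\ref{char}).
The other three choices of signs give the following.

\begin{propn}\label{relations}
The factors of any universal S-matrix satisfy
\begin{equation}\label{rel}
(\Delta\tp\id)(\Sc^\pm)=\Sc^\pm_1\Sc^\pm_2,\qquad
\Sc^+_2\Sc^-_1=\Sc^-_1\Ru'_{12}\Sc^+_2 .
\end{equation}
\end{propn}
\begin{proof}
By (\ref{position}), (\ref{proj}) and the counit identities in (\ref{hex'}),
the four projections send $\Sc_1\Ru'_{12}\Sc_2$ to
$$
\Sc^+_1\Sc^+_2,\qquad \Sc^-_1\Sc^-_2,\qquad \Sc^+_1\Sc^-_2,\qquad
\Sc^-_1\Ru'_{12}\Sc^+_2,
$$
for the signs $++$, $--$, $+-$, $-+$, respectively. They send $\Delta(x\xi)$ to
$$
\Delta\bigl(\pi_+(x\xi)\bigr),\qquad \Delta\bigl(\pi_-(x\xi)\bigr),\qquad
x\tp\xi,\qquad \xi\tp x .
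$$
The first two entries of these lists give the coproduct formulas. The last two
entries of the second list differ by the flip. By (\ref{char}), so do the last two
entries of the first list, which is the remaining relation.
\end{proof}

\begin{corollary}\label{nochar}
If $\dim\Ha>1$, then $\Ha^\circledast$ has no characters. Hence it has no
homomorphism to an algebra with a character, for instance to a bialgebra.
\end{corollary}
\begin{proof}
By Proposition \ref{dual}, a character is a solution $\chi\in\Ha$ of (\ref{char})
with $\ve(\chi)=1$. By (\ref{rel}), the elements $\chi^\pm=\pi_\pm(\chi)$ are
group-like, hence invertible, and
$\chi^-\tp\chi^+=(\chi^-\tp1)\Ru'(1\tp\chi^+)$. This forces $\Ru'=1\tp1$, and
therefore $\sum_\mu e^\mu\tp e_\mu=1\tp1$. The last tensor has rank $\dim\Ha_+$,
so $\dim\Ha_+=1$.
\end{proof}
\end{parag}

\begin{parag}{\bf Structure of the RE dual.}
The multiplication table of $\Ha^\circledast$, which precedes the factorization in
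\cite{M}, can now be read off. In this paragraph $\eta^{(1)}\tp\eta^{(2)}$ is the
coproduct of $\Ha_+^*$, and $\langle.,.\rangle$ is the pairing of $\Ha_+^*$
with $\Ha_+$.

\begin{corollary}\label{table}
In $\Ha^\circledast=\Ha_+^*\tp\Ha_+$ one has $\xi\tp x=\hat\xi*\hat x$ and
$$
\hat\xi*\hat\eta=\widehat{\xi\eta},\qquad
\hat x*\hat y=\widehat{yx},\qquad
\hat x*\hat\eta=\langle\tau(\eta^{(1)}),x^{(2)}\rangle\,\eta^{(2)}\tp x^{(1)} .
$$
Thus $\Ha_+^*$ and $\Ha_{+op}$ are subalgebras, and the multiplication
$\Ha_+^*\tp\Ha_{+op}\to\Ha^\circledast$ is bijective.
\end{corollary}
\begin{proof}
Let $\Sc$ be the canonical element. Pairing $\Sc=\Sc^+\Sc^-$ with $\xi\tp x$ gives the
first formula. The next two are dual to the coproduct formulas in (\ref{rel}).
Apply $F^{-1}\tp\id$ to the last relation in (\ref{rel}) to get
$$
\Sc^-_1\Sc^+_2=\sum_{\kappa,\mu,\nu}e^\nu\tau(e^\kappa)\tp e_\kappa e_\mu\tp
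(\hat e^\mu*\hat e_\nu).
$$
Pairing the first two factors with $x$ and $\eta$ gives the last formula.
\end{proof}

These are relations of Heisenberg double type. The Heisenberg double is known to
arise from other twistings of the quantum double and its dual, \cite{Lu,P}, and
to be a matrix algebra, \cite[Section 9.4]{Mo}. The standard argument for the
latter fact applies here and explains Corollary \ref{nochar}.

\begin{propn}
The algebra $\Ha^\circledast$ is isomorphic to $\End(\Ha_+^*)$.
\end{propn}
\begin{proof}
Induce an $\Ha^\circledast$-module from the counit of the subalgebra $\Ha_{+op}$.
By Corollary \ref{table}, it is the space $\Ha_+^*$, on which $\xi\tp x$ acts by
$$
\eta\mapsto L(\eta^{(1)})\,\eta^{(2)},\qquad\mbox{where}\quad
L(\eta)=\langle\tau(\eta),x\rangle\,\xi .
$$
The assignment $\xi\tp x\mapsto L$ is a linear bijection onto $\End(\Ha_+^*)$,
since $\tau$ is bijective on $\Ha_-$. The passage from $L$ to the action is
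convolution with the identity map. It is inverted by convolution with the
antipode of $\Ha_+^*$. Hence the representation is an isomorphism.
\end{proof}
\end{parag}

\begin{parag}{\bf Concluding remark.}
All tensor products in this note are algebraic, as they are in both theorems of
\cite{M}. The later sections of \cite{M} adapt the notion of universal S-matrix
to twisted Yangians, using completed tensor products and non-invertible
R-matrices. Those constructions do not depend on the factorization theorem,
and we have not revisited them.
\end{parag}

\end{document}
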